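# Absence of catastrophic forgetting at any memory load in associative networks with self-interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebbian networks are expected to lose all their memories above a critical load. Vinci, Galluzzi and Mattia have argued, from a replica ansatz and simulations, that networks of graded units escape this catastrophe if they keep their self-couplings. We prove a stronger statement in the thermodynamic limit. Whenever the self-coupling exceeds one, the overlap with the cued pattern stays bounded away from zero at all times. This holds at every load, at every strength of the other couplings, and for every level of cue noise below one half. For the Hebbian matrix of strength $g$ at load $\alpha$, it covers the whole region $1/g<\alpha$. It follows that the recall boundary is asymptotic to $1/g=\alpha$, and that one finite strength suffices for all loads. We also find the exact overlap at high load, which shows that the network then preserves its cue without correcting it. The proof combines a correlation inequality for the mean-field dynamics with a bound on how often a bistable unit can switch.

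## I. Introduction

Hebbian plasticity stores activity patterns by adding their correlations to the synaptic matrix [1,2]. The resulting associative memory is fragile. In spin-glass theory, the recall states of $N$ units disappear together once the number of patterns exceeds about $0.14N$ [3], and a similar limit holds for graded units [4].

These calculations discard the diagonal of the synaptic matrix. Vinci, Galluzzi and Mattia [5] kept it and reported recall at every load $\alpha$, with wide basins of attraction and a phase boundary near $1/g=\alpha$. Their theory replaces the self-coupling by a fixed field along the target pattern, which presupposes that the units remain aligned with it. Their phase boundary and basins come from simulations. The question is delicate because, above capacity, a network can approach a pattern and then drift away very slowly [6]. Neither simulations nor mean-field solutions over a finite time can exclude such a drift.

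Here we exclude it whenever an isolated unit is bistable. We first show that a network can forget its cue only by decorrelating from every state that it has visited. We then show that bistable units cannot switch often enough for this to happen. The argument is not perturbative and does not need the diagonal to have its Hebbian value, so the crosstalk between patterns may be arbitrarily stronger than the self-coupling.

## II. Hebbian networks with arbitrary self-couplings

We take the network of Ref. [5], with time measured in units of the decay time and with a free diagonal $s\ge0$:
$$\dot r_i=\tanh h_i-r_i,\qquad h_i=\sum_jJ_{ij}r_j, \tag{1}$$
$$J_{ij}=\frac gN\sum_{\mu=1}^P\xi_{\mu i}\xi_{\mu j}\quad(i\neq j),\qquad J_{ii}=s. \tag{2}$$
The $\xi_{\mu i}$ are independent uniform signs, $g>0$, and $P/N\to\alpha\in(0,\infty)$. The Hebbian diagonal is $s=g\alpha$. An isolated unit is bistable when $s>1$ [7].

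The initial state is a cue, obtained by flipping each entry of $\xi_1$ independently with probability $\delta\in[0,1/2)$. We write $m_0=1-2\delta$ and $m_N(t)=N^{-1}\sum_i\xi_{1i}r_i(t)$.

**Theorem 1.** *For all $\alpha>0$, $g>0$, $s>1$ and $\delta<1/2$ there is $m_*>0$ such that, for every $t_{\max}$,*
$$\lim_{N\to\infty}\Pr\Big(\min_{t\le t_{\max}}m_N(t)\ge m_*\Big)=1 .$$

The constant $m_*$ does not depend on $t_{\max}$. The recall criterion of Ref. [5] asks for an overlap above a threshold of order $N^{-1/2}$, so it is met at every time. The range of $\delta$ is optimal, since a cue with $\delta=1/2$ is independent of the pattern.

## III. Mean-field dynamics

In the limit $N\to\infty$, a vector of activities becomes a random variable describing a typical unit. Take a probability space carrying a pair $(\xi,r_0)$ distributed as $(\xi_{1i},r_i(0))$, and an independent sequence of standard Gaussian variables. Write $\langle u,v\rangle=\mathbb E[uv]$ and $\|u\|^2=\langle u,u\rangle$.

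Let $U$ be any linear isometry from $L^2$ onto the closed linear span of the Gaussian variables. The variables $Uu$ are then jointly Gaussian and independent of $(\xi,r_0)$, with covariances $\langle u,v\rangle$. Put
$$\mathcal J=s+g\Pi+gUU^*+\epsilon(U+U^*),\qquad \epsilon=g\sqrt\alpha,\qquad \Pi u=\langle\xi,u\rangle\xi. \tag{3}$$
This operator is bounded and self-adjoint, so
$$\dot r=\tanh h-r,\qquad h=\mathcal Jr,\qquad r(0)=r_0 \tag{4}$$
has a unique solution in $L^2$, with $|r|\le1$. We use versions of $r$ and $h$ with absolutely continuous paths. Appendix A shows that $m_N(t)\to m(t)=\langle\xi,r(t)\rangle$ in probability, uniformly on bounded intervals. Theorem 1 therefore amounts to $\inf_tm(t)>0$.

Gaussian integration by parts gives
$$U^*F(\xi,r_0,Uu_1,\dots,Uu_k)=\sum_j\mathbb E[\partial_jF]\,u_j, \tag{5}$$
where $\partial_j$ acts on the argument $Uu_j$.

We compute responses with the Euler scheme $r_{k+1}=r_k+\theta(\tanh h_k-r_k)$, $h_k=\mathcal Jr_k$. On bounded intervals its increments match those of Eq. (4) up to $O(\theta^2)$ in $L^2$. Hence $\max_k|h_k-h(k\theta)|\to0$ in $L^2$ as $\theta\to0$, and likewise for $r$.

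By induction, $r_k$ is a function of $\xi$, $r_0$ and $Z_j=Ur_j$, $j<k$. Set $Y_{kj}=\partial r_k/\partial Z_j$, $a_{kj}=\mathbb EY_{kj}$ and $D_k=\operatorname{sech}^2h_k$. Equation (5) gives $U^*r_k=\sum_{j<k}a_{kj}r_j$, so that
$$h_k=sr_k+g\Pi r_k+\epsilon Z_k+\sum_{j<k}a_{kj}(gZ_j+\epsilon r_j),$$
$$Y_{k+1,j}=(1-\theta)Y_{kj}+\theta D_k\Big[sY_{kj}+\epsilon\delta_{kj}+ga_{kj}+\epsilon\sum_{j<i<k}a_{ki}Y_{ij}\Big]. \tag{6}$$
All the derivatives of $r_k$ and $h_k$ with respect to the $Z_j$ are thus nonnegative.

This positivity extends to correlations. Call a function *monotone* if it is odd, Lipschitz, and nondecreasing in each argument. Let $\mathcal M_0$ consist of the monotone functions of $(\xi,r_0)$. Let $\mathcal M_{n+1}$ consist of the monotone functions of $\xi$, $r_0$ and finitely many $Uu$ with $u\in\mathcal M_n$. The closure $\mathcal M$ of this increasing family is a convex cone of symmetric random variables.

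**Lemma 1.** *The cone $\mathcal M$ is preserved by monotone functions and by $\mathcal J$, and it contains $r(t)$ and $h(t)$. For $u,v\in\mathcal M$ and nondecreasing Lipschitz $F,G$,*
$$0\le\operatorname{Cov}(F(u),G(v))\le\operatorname{Lip}(F)\operatorname{Lip}(G)\,\langle u,v\rangle. \tag{7}$$

*Proof.* A family of random variables is called associated if any two nondecreasing functions of it have nonnegative covariance. The pair $(\xi,r_0)$ is associated, and so is a union of independent associated families [8]. Pitt's theorem states that a Gaussian vector with nonnegative covariances is associated [9].

Suppose that inner products are nonnegative on $\mathcal M_n$. Then $\xi$, $r_0$ and the $Uu$ with $u\in\mathcal M_n$ are associated. The elements of $\mathcal M_{n+1}$ are therefore associated and, being centered, have nonnegative inner products. Induction and closure give the lower bound in Eq. (7). The upper bound follows, as in Ref. [10], by applying the lower one to $\operatorname{Lip}(F)x-F(x)$ and then to $\operatorname{Lip}(G)x-G(x)$.

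Monotone functions and $U$ preserve $\mathcal M$ by construction. So does $U^*$, by Eq. (5), and so does $\Pi$, because $\langle\xi,u\rangle\ge0$. Hence all Euler iterates and their limits lie in $\mathcal M$. ∎

In particular,
$$\langle r_0,r(t)\rangle\ge e^{-t},\qquad m(t)\ge m_0\langle r_0,r(t)\rangle. \tag{8}$$
The first bound follows from Eq. (4) and $\langle r_0,\tanh h\rangle\ge0$. For the second, note that $\mathbb E[\xi|r_0]=m_0r_0$. Thus $\langle r_k,\xi-m_0r_0\rangle$ is an average of conditional covariances between $\xi$ and a nondecreasing function of $\xi$.

We call $z\in\mathcal M$ an *anchor* for $[0,t_*]$ if $\langle z,r(t)\rangle\ge2$ on that interval. An anchor of norm $M$ bounds the total response. For small $\theta$ and times up to $t_*$,
$$\sum_ja_{kj}\le\langle z,U^*r_k\rangle\le M,\qquad\text{and hence}\qquad|U^*r(t)|\le M\ \text{ almost surely}. \tag{9}$$
Below, $C$ and $c$ denote positive constants that never depend on time or on $M$.

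## IV. Lyapunov function and the route to forgetting

Let $\Psi(x)=\int_0^x\operatorname{artanh}y\,dy$, which lies between $0$ and $x^2\log2$ on $[-1,1]$. The usual energy [2,11] is
$$E(r)=\mathbb E\Psi(r)-\tfrac12\langle r,\mathcal Jr\rangle .$$
Since $(h-\operatorname{artanh}r)\dot r\ge\dot r^2$, it decreases at a rate of at least $\|\dot r\|^2$. It is bounded, and $\dot r$ is a Lipschitz function of time in $L^2$, so
$$\int_0^\infty\|\dot r\|^2dt\le C,\qquad \|\dot r(t)\|\to0. \tag{10}$$
This does not imply that $r(t)$ converges, because slow motion dissipates little energy. It does restrict the way in which a cue can be lost.

**Theorem 2.** *Let $s\ge0$ and $\delta<1/2$. If $m(t_n)\to0$, then $\langle r(t_n),r(t)\rangle\to0$ for every fixed $t$.*

*Proof.* By Eq. (8), $t_n\to\infty$ and $\langle r(t_n),r_0\rangle\to0$.

Suppose that $y\in\mathcal M$ satisfies $\langle r(t_n),y\rangle\to0$. Equation (10) gives $\langle\tanh h(t_n),y\rangle\to0$. The truncation $h^R$ of $h$ to $[-R,R]$ is a monotone function of $\tanh h$, so Eq. (7) gives $\langle h^R(t_n),y\rangle\to0$. The remainder is at most $\|h\|\,\|y1_{|h|>R}\|$. It vanishes uniformly in time as $R\to\infty$, because $\|h\|\le\|\mathcal J\|$. Therefore
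$$\langle r(t_n),\mathcal Jy\rangle=\langle h(t_n),y\rangle\to0 .$$
By induction $\langle r(t_n),\mathcal J^kr_0\rangle\to0$ for every $k$. Summing the exponential series gives $\langle r(t_n),e^{t\mathcal J}r_0\rangle\to0$.

Since $x-\tanh x$ is monotone, induction on $k$ shows that $(1+\theta\mathcal J)^kr_0-r_k\in\mathcal M$. Hence $e^{t\mathcal J}r_0-r(t)\in\mathcal M$, and
$$0\le\langle r(t_n),r(t)\rangle\le\langle r(t_n),e^{t\mathcal J}r_0\rangle\to0 .\qquad∎$$

Thus a cued network cannot converge, in this limit, to a nonzero glassy state with zero overlap. To forget, it must either fall silent or decorrelate from its entire past, as in weak ergodicity breaking [12].

## V. Recall at any memory load

Bistability rules out both possibilities. The first is treated in Appendix B.

**Lemma 2.** *If $s>1$, then $\liminf_{t\to\infty}\|r(t)\|>0$.*

For the second, fix $\beta>0$ with $s\operatorname{sech}^2\beta>1$. A *crossing* is a time interval over which the current $h$ goes from one end of $[-\beta,\beta]$ to the other while remaining inside.

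**Proposition 1.** *If $[0,t_*]$ has an anchor of norm $M$, the expected number of crossings in $[0,t_*]$ is at most $C(\log M)^6$.*

A fast crossing dissipates a fixed amount of energy, so Eq. (10) limits the number of fast crossings. The difficulty is that a unit could creep along its unstable branch, held there by the rest of the network, at almost no cost. Appendix C bounds the number of these slow crossings.

*Proof of Theorem 1.* Put $x(t)=\tanh h(t)$, so that $\|x(t)-r(t)\|\to0$. By Lemma 2 and symmetry, there are $\beta,p>0$ with $\Pr(h(t)\ge2\beta)\ge p$ for all large $t$. We may decrease $\beta$ so that $s\operatorname{sech}^2\beta>1$.

Let $F$ rise linearly from $0$ at $\tanh\beta$ to $1$ at $\tanh2\beta$, and be constant elsewhere. For large $t$ and $t'$, Eq. (7) gives
$$\Pr\big(h(t)>\beta,\ h(t')<-\beta\big)\ge\mathbb E[F(x(t))F(-x(t'))]\ge p^2-C\langle x(t),x(t')\rangle .$$
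We can therefore choose $t_1$ and $0<\omega<\inf_{t\ge t_1}\|r(t)\|^2$ with the following property. If $t'>t\ge t_1$ and $\langle r(t),r(t')\rangle\le\omega$, then $[t,t']$ contains a crossing with probability at least $p^2/2$.

Let $t_{j+1}$ be the first time after $t_j$ at which $\langle r(t_j),r(t)\rangle=\omega$. Suppose that $t_{n+1}$ is finite. By Eq. (8) and Lemma 1,
$$z=2e^{t_1}r_0+\frac2\omega\sum_{j=1}^nr(t_j)$$
is an anchor for $[0,t_{n+1}]$, with norm at most $Cn$. Proposition 1 yields
$$np^2/2\le C\log^6(Cn),$$
which bounds $n$.

There is thus a last $t_j$, and $\langle r(t_j),r(t)\rangle>\omega$ for all $t\ge t_j$. By Theorem 2, $m$ cannot tend to zero along any sequence of times. ∎

## VI. Phase diagram $(\alpha,1/g)$

We now restore the Hebbian diagonal $s=g\alpha$, and say that a cue is recalled if $\inf_tm(t)>0$.

**Theorem 3.**

*(a) Every cue with $\delta<1/2$ is recalled if $1/g<\alpha$. None is recalled if $1/g>(1+\sqrt\alpha)^2$.*

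*(b) If $g\ge30$, the noiseless cue is recalled at every load.*

*(c) Fix $g\alpha=s>1$, and let $\rho$ solve $\dot\rho=\tanh(s\rho)-\rho$ with $\rho(0)=1$. Then*
$$\lim_{\alpha\to\infty}\ \sup_{t\ge0}\|r(t)-\rho(t)r_0\|=0. \tag{11}$$

*Proof.* The first claim in (a) is Theorem 1. The projections $\Pi$ and $UU^*$ have orthogonal ranges, so $\|\mathcal J\|\le g(1+\sqrt\alpha)^2$. If this is below one, $\|r\|$ decays exponentially. This is the paramagnetic threshold of Ref. [5].

For (b), part (a) leaves only $\alpha\le1/g\le1/30$, where an energy barrier in the spirit of Ref. [13] suffices. As $|r|\le1$, we have $\|U^*r\|\le\sqrt{2/\pi}$, and so
$$\langle r,\mathcal Jr\rangle\le g\big[m^2+(\sqrt\alpha+\sqrt{2/\pi})^2\big].$$
Combining this with $E(r(t))\le E(\xi)=\log2-g(1+\alpha)/2$ gives
$$m(t)^2\ge1-\frac2\pi-2\sqrt{\frac{2\alpha}\pi}-\frac{2\log2}g>0.025 .$$
By continuity $m(t)$ stays positive. Part (c) is proved in Appendix D. ∎

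By (a), any boundary of the recall phase satisfies
$$\alpha\le1/g_c\le(1+\sqrt\alpha)^2 . \tag{12}$$
The empirical line $1/g_c\simeq\alpha$ of Ref. [5] is thus a lower bound at every load, and it is exact up to $O(\sqrt\alpha)$ at high load. Everywhere below that line, the tolerated cue noise takes its largest possible value, $1/2$.

By (c), the late-time overlap at high load is $m_0\rho_*$, where $\rho_*=\tanh(s\rho_*)>0$. A stored pattern is held almost perfectly when $g\alpha$ is large. The errors of a noisy cue are held equally well, because the field generated by the self-couplings then points along the cue.

## VII. Discussion

We have shown that bistable units prevent catastrophic forgetting in the thermodynamic limit, whatever the load and however strong the crosstalk. This establishes the main conclusion of Ref. [5] in the sense of a persistent overlap. It also extends that conclusion to every diagonal $s>1$ and every cue noise below one half. Recall in this sense does not imply error correction, as Eq. (11) shows.

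Earlier studies of self-couplings found stable patterns at high load [14,15], together with vanishing basins or poor stability against errors [14,16]. Equation (11) reconciles these findings with the wide basins of Ref. [5], which are defined by a detectable final overlap. Remanence and persistence in related binary models have been studied by short-time calculations and simulations [17,18]. The recent rigorous solutions of the Hopfield free energy [19,20] concern the equilibrium of binary spins, where the diagonal only shifts the energy by a constant. We know of no earlier proof of a positive long-time overlap at all loads.

Several ingredients have precedents. The mean-field equations for graded units are derived in Ref. [6], and positivity of correlation and response is proved for spherical spin glasses in Ref. [21]. Equation (3) combines the Fock-space form of a Wishart matrix [22] with the splitting into Gaussian and reaction terms used in tensor programs [23]. Appendix C constructs a dynamical version of the Onsager reaction field and of the de Almeida–Thouless condition [24].

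The results have limits. We take $N\to\infty$ first, so times that diverge with $N$ are not covered, and we do not prove that the limiting trajectory converges. At intermediate loads $m_*$ is not explicit. The constant $30$ is larger than the value $5$ suggested by the simulations of Ref. [5], and we do not locate the boundary within the range (12).

## Appendix A: Thermodynamic limit

We use the state evolution of first-order methods, known for Gaussian matrices [25] and for independent sub-Gaussian entries (Ref. [26], Sec. 3). The case we need, with the linear variables on the pattern side eliminated, is the following.

Let $X$ be an $N\times P'$ matrix of independent uniform entries $\pm N^{-1/2}$, independent of the vectors $\xi$ and $r_0$, with $P'/N\to\alpha$. Let
$$u_k=F_k(\xi,r_0,XX^\top u_0,\dots,XX^\top u_{k-1}),$$
where the $F_k$ act entrywise and are smooth with bounded derivatives. Then the normalized inner products of $\xi$ and finitely many $u_k$ converge in probability to those of the scalar recursion obtained by the substitution
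$$XX^\top u_k\ \longrightarrow\ \eta_k+\alpha\sum_{j\le k}R_{kj}u_j. \tag{A1}$$
Here $R=(1-S)^{-1}$ with $S_{kj}=\mathbb E[\partial u_k/\partial\eta_j]$. The process $\eta$ is centered Gaussian and independent of $(\xi,r_0)$, with covariance $\alpha RQR^\top$, where $Q_{kj}=\mathbb E[u_ku_j]$.

Now run the recursion in $L^2$ with $\mathcal W=\alpha+UU^*+\sqrt\alpha(U+U^*)$ in place of $XX^\top$, and define $\eta_k=(UU^*+\sqrt\alpha U)u_k$. Suppose inductively that $u_k$ is a function of $\xi,r_0,\eta_0,\dots,\eta_{k-1}$. Equation (5) gives $UU^*u_k=\sum_{j<k}S_{kj}\eta_j$, and hence $\eta=\sqrt\alpha RUu$. So $\eta$ has the required law. Moreover $\mathcal Wu_k=\eta_k+\sqrt\alpha U^*\eta_k$ equals the right side of Eq. (A1), which closes the induction.

Apply this to the Euler scheme for Eq. (1), with $X$ formed from the patterns $\mu\ge2$ and
$$J=gXX^\top+g\xi_1\xi_1^\top/N+s-gP/N .$$
The norm of $J$ is bounded with probability tending to one. At each step we may therefore replace the empirical overlap and $P/N$ by their limits, with a vanishing error. The same norm bound makes the Euler error $O(\theta)$ on bounded intervals, uniformly in $N$. Letting $N\to\infty$ and then $\theta\to0$ proves $m_N\to m$.

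## Appendix B: Bounds from the response function

Write $D(t)=\operatorname{sech}^2h(t)$. Since $\|h\|\le C$, we have $\mathbb ED\ge c$ and $\mathbb E\log D\ge-C$.

*Proof of Lemma 2.* Suppose that $\|r(t_n)\|\to0$ along a diverging sequence. The energy is monotone, so $E(r(t))\to0$. By Eq. (10),
$$E(r(t))=-\mathbb E\big[\log\cosh h-\tfrac12h\tanh h\big]+o(1).$$
The bracket vanishes at zero and is strictly increasing in $|h|$. Thus $h(t)\to0$ in probability, and $\mathbb ED(t)\to1$.

On the other hand, $\sum_ja_{kj}\langle r_0,r_j\rangle=\langle r_0,U^*r_k\rangle\le1$. With Eq. (8), this gives $\sum_{j\theta\le1}a_{kj}\le C$. Equation (6) gives
$$Y_{kj}\ge\theta\epsilon D_j\prod_{j<i<k}(1-\theta+\theta sD_i).$$
Apply Jensen's inequality, sum over $j\theta\le1$, and let $\theta\to0$. We obtain $\int_1^t(s\,\mathbb ED-1)\,dt'\le C$ for all $t$, which contradicts $s>1$. ∎

The next lemma turns the bound (9) into an approximate static equation.

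**Lemma 3.** *Let $[0,t_*]$ have an anchor of norm $M$, let $I\subset[0,t_*]$ be an interval of length $L\ge1$, and let $0<\nu\le1/2$. There are random variables $D_*\in[0,1]$, arbitrarily close in $L^2$ to $\min_ID(t)$, and $Y,\mathcal R\ge0$ such that, with $\gamma_0=\mathbb EY$,*
$$[1+\nu-(s+\epsilon\gamma_0)D_*]\,Y=(\epsilon+g\gamma_0)D_*-\mathcal R, \tag{B1}$$
$$\mathbb E\mathcal R\le(3M+\epsilon M^2)e^{-\nu L/3},\qquad c\,\mathbb ED_*\le\gamma_0\le M .$$

*Proof.* Take $\theta$ small, and let $D_*$ be the minimum of $D_k$ over the $K+1$ grid points of $I$. Define $\bar Y_0=0$, $\bar a_n=\mathbb E\bar Y_n$ and
$$\bar Y_{n+1}=(1-\theta)\bar Y_n+\theta D_*\Big[s\bar Y_n+\epsilon\delta_{n0}+g\bar a_n+\epsilon\sum_{0<i<n}\bar a_{n-i}\bar Y_i\Big].$$
Comparison with Eq. (6), by induction on $k-j$, gives $Y_{kj}\ge\bar Y_{k-j}$ for grid points in $I$. Equation (9) then gives $\sum_{n\le K}\bar a_n\le M$. Choose $l\in[K/2,K]$ with $\bar a_l\le2M/K$.

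Put $x=(1+\theta\nu)^{-1}$ and $Y=\sum_{n\le l}x^n\bar Y_n$. Multiply the recursion by $x^n/\theta$ and sum over $n<l$. This gives Eq. (B1) with
$$\mathcal R=x^l\Big[\frac{1-\theta}\theta\bar Y_l+D_*(s\bar Y_l+g\bar a_l)\Big]+\epsilon D_*\sum_{\substack{i,j\le l\\ i+j\ge l}}x^{i+j}\bar a_j\bar Y_i .$$
The bound on $\mathbb E\mathcal R$ follows from $K\theta\to L$ and $x^l\le e^{-\nu L/3}$. The lower bound on $\gamma_0$ follows from $\bar Y_n\ge\theta\epsilon D_*(1-\theta)^{n-1}$. ∎

Set $D_{\rm c}=(1+\nu)/(s+\epsilon\gamma_0)$ and $A=\max(s/\epsilon,\epsilon/g)$. Where $D_*\ge D_{\rm c}$, the left side of Eq. (B1) is nonpositive, so $\mathcal R\ge1/A$. Therefore
$$\Pr(D_*\ge D_{\rm c})\le A\,\mathbb E\mathcal R. \tag{B2}$$
Let $B_I$ be the event that $|h|\le\beta$ throughout $I$. Fix $\nu_0\in(0,1/2]$ with $1+\nu_0<s\operatorname{sech}^2\beta$. Taking $\nu=\nu_0$ in Eq. (B2) gives
$$\Pr(B_I)\le A(3M+\epsilon M^2)e^{-\nu_0L/3}. \tag{B3}$$

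## Appendix C: Number of crossings

For an interval $I$, put $e_I=\int_I\|\dot r\|^2dt$. Let $V_I$ be the pathwise variance of $h(t)$ when $t$ is uniform on $I$.

**Lemma 4.** *Let $[0,t_*]$ have an anchor $z$ of norm $M$. If $I\subset[0,t_*]$ has length $L\ge L_0=\max\{C,(\log M)^5\}$, then*
$$\mathbb E[V_I1_{B_I}]\le CL^{-1/8}e_I .$$

*Proof.* Write $B=B_I$. By Eq. (B3), $\Pr(B)\le e^{-2\kappa L}$ with $\kappa=\nu_0/8$. As $V_I\le\beta^2$ on $B$, the claim holds if $e_I\ge e^{-\kappa L}$. We assume from now on that $e_I<e^{-\kappa L}$.

Call a quantity *negligible* if it is $O(L^{-p})$ for every $p$, uniformly in $M$ and $I$. Write $\approx$ for equality up to a negligible error in norm. Choose $t_0\in I$ with $\|\dot r(t_0)\|^2\le e_I/L$.

**Step 1: the static susceptibility.** Apply Lemma 3 with $\nu=L^{-3/4}$. Since $M\le\exp(L^{1/5})$, the error $\mathbb E\mathcal R$ is negligible. We may also arrange that $\|D(t_0)-D_*\|\le e^{-cL}$, because $\int_I\|\dot h\|dt\le C\sqrt{Le_I}$. By Eq. (B2),
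$$\bar D:=\min(D(t_0),D_{\rm c})\approx D(t_0).$$

For $0\le\gamma\le\gamma_0$ and $0\le x\le D_{\rm c}$, define
$$G_\gamma(x)=\frac{(\epsilon+g\gamma)x}{1+2\nu-(s+\epsilon\gamma)x},\qquad f(\gamma)=\mathbb EG_\gamma(\bar D).$$
The denominator lies in $[\nu,2]$. Equation (B1) implies
$$G_{\gamma_0}(\min(D_*,D_{\rm c}))\le(1-\nu/2)Y+\mathcal R/\nu .$$
The function $G_{\gamma_0}$ has Lipschitz constant at most $CM\nu^{-2}$, and $\gamma_0\ge c$. It follows that $f(\gamma_0)\le\gamma_0-c\nu$.

Since $f(0)>0$, there is a fixed point $\gamma=f(\gamma)$ in $(0,\gamma_0)$. Also $f''\ge g\epsilon\,\mathbb E\bar D^2/2\ge c$. With $u=\gamma_0-\gamma$, Taylor's formula gives
$$(1-f'(\gamma))\,u\ge c\nu+cu^2\ge2c\sqrt\nu\,u .$$
Write $G=G_\gamma(\bar D)$ and $\sigma=s+\epsilon\gamma$. Differentiation gives $1-f'(\gamma)=\epsilon(1-\mathbb EG^2)/(\epsilon+g\gamma)$. Hence
$$\mathbb EG=\gamma,\qquad\mathbb EG^2\le1-c\sqrt\nu,\qquad(\epsilon+g\gamma+\sigma G)\bar D=(1+2\nu)G. \tag{C1}$$
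In particular $\gamma\le1$. So $G\le C/\nu$, and $G$ is a $C\nu^{-2}$-Lipschitz function of $\tanh h(t_0)$.

**Step 2: directions almost orthogonal to the trajectory.** For $y\in L^2$, let $[y]$ be the supremum of $|\langle y,\xi\rangle|$ and of $|\langle y,r(t)\rangle|$ over $t\le t_*$.

In the Euler scheme put $\partial_y=\sum_j\langle y,r_j\rangle\,\partial/\partial Z_j$. Let $X$ be $r_k$ or $\tanh h_k$, with $k\theta\le t_*$. Its derivatives are nonnegative and $\langle z,r_j\rangle\ge1$, so
$$|\partial_yX|\le([y]+o(1))\,\partial_zX .$$
For $\|y'\|=1$, integration by parts and $|X|\le1$ give
$$\mathbb E\,\partial_zX=\mathbb E[X\,Uz]\le M,$$
$$\mathbb E[(Uy')^2\partial_zX]=\mathbb E\big[X\big((Uy')^2Uz-2\langle z,y'\rangle Uy'\big)\big]\le4M .$$
By Cauchy–Schwarz, $\mathbb E[|Uy'|\,\partial_zX]\le2M$.

We insert these bounds in the identities
$$\mathbb E[F\,Uy]=\mathbb E\,\partial_yF,\qquad\mathbb E[F\,Uy\,Uy']=\langle y,y'\rangle\,\mathbb EF+\mathbb E[Uy'\,\partial_yF].$$
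Take $F=G\xi$ and $F=Gr(t)$ in the first, take $F=G$ and $F=G^2$ in the second, and let $\theta\to0$. With $\Lambda=CL^3M$, we obtain
$$[GUy]\le\Lambda[y],\qquad\|U^*(GUy)-\gamma y\|\le\Lambda[y],$$
$$\|GUy\|^2\le\mathbb EG^2\,\|y\|^2+\Lambda[y]\,\|y\|. \tag{C2}$$

**Step 3: the reaction of the network.** Let $y$ be a unit vector vanishing outside $B$. Hölder's inequality gives $[y]\le\Pr(B)^{1/2}$, and
$$|\langle y,FUu\rangle|\le\|F\|_\infty(3\Pr B)^{1/4}\|u\|$$
for bounded $F$ and any $u\in L^2$. In particular $U^*y\approx0$.

Put $n=\lceil\sqrt L\rceil$, $\chi_k=(GU)^ky$ and $\psi=\sum_{k=0}^n\chi_k$. Since $\Lambda^{n+2}\le\exp(CL^{7/10})$, Eq. (C2) gives $\Lambda[\chi_k]\le e^{-cL}$ for $k\le n+1$. Hence
$$\|\chi_{k+1}\|^2\le(1-c\sqrt\nu)\|\chi_k\|^2+e^{-cL}\|\chi_k\| .$$
All the $\|\chi_k\|$ are therefore at most one. Moreover $\chi_n$ and $\chi_{n+1}$ are negligible, because $n\sqrt\nu\ge L^{1/8}$. Summing over $k$ gives
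$$\psi\approx y+GU\psi,\qquad U^*\psi\approx\gamma\psi,\qquad\Pi\psi\approx0,$$
and therefore
$$\mathcal J\psi\approx\sigma\psi+(\epsilon+g\gamma)U\psi. \tag{C3}$$
The inner product $\langle y,GU\psi\rangle$ is negligible, so Eq. (C2) yields $\|\psi\|^2\le2+(1-c\sqrt\nu)\|\psi\|^2$. Thus $\|\psi\|$ and $\|GU\psi\|$ are at most $C\nu^{-1/4}$.

**Step 4: reciprocity.** For $t\in I$, let $\Delta$ denote the increment from $t_0$ to $t$. Self-adjointness gives $\langle\psi,\Delta h\rangle=\langle\mathcal J\psi,\Delta r\rangle$. By Eq. (C3) and $\psi\approx y+GU\psi$,
$$\langle y,\Delta h-\sigma\Delta r\rangle=\big\langle U\psi,(\epsilon+g\gamma+\sigma G)\Delta r-G\Delta h\big\rangle, \tag{C4}$$
up to a negligible multiple of $\|\Delta r\|$.

Equation (4) gives $\Delta r=\bar D\Delta h+\varrho-\Delta\dot r$, where
$$|\varrho|\le w|\Delta h|,\qquad w=\min(|\Delta h|,1)+D(t_0)-\bar D .$$
The variable $w$ is bounded and negligible in $L^2$, so it is negligible in $L^4$. By Eq. (C1), the right side of Eq. (C4) equals
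$$2\nu\langle GU\psi,\Delta h\rangle+\big\langle(\epsilon+g\gamma+\sigma G)U\psi,\ \varrho-\Delta\dot r\big\rangle .$$
The term containing $\varrho$ is at most $C\nu^{-1}\|U\psi\|_4\|w\|_4\|\Delta h\|$. As $U\psi$ is Gaussian, this is a negligible multiple of $\|\Delta r\|$. Taking the supremum over $y$ gives
$$\|1_B(\Delta h-\sigma\Delta r)\|\le C\nu^{3/4}\|\Delta r\|+C\nu^{-1/4}\|\Delta\dot r\|. \tag{C5}$$

On $B$, the slope of $\tanh$ between the two currents is at least $\operatorname{sech}^2\beta$. Since $\sigma\ge s$,
$$(s\operatorname{sech}^2\beta-1)\,|\Delta h|\le|\Delta h-\sigma\Delta r|+\sigma|\Delta\dot r| .$$
So $\|1_B\Delta h\|$ also obeys the bound (C5). Square it and average over $t\in I$, using $\|\Delta r\|^2\le Le_I$ and the choice of $t_0$:
$$\mathbb E[V_I1_B]\le C(\nu^{3/2}L+\nu^{-1/2}L^{-1})\,e_I\le CL^{-1/8}e_I .\qquad∎$$

*Proof of Proposition 1.* For $L=2,4,8,\dots$, let $\mathcal I_L$ consist of the intervals $[jL/2,(j+2)L/2]$ with integer $j\ge0$. We claim that every crossing $H$ satisfies
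$$2\beta\le C\Big(\int_H\dot h^2dt\Big)^{1/2}+C\sum_L\max_{I\in\mathcal I_L,\,I\subset H}V_I^{1/2}, \tag{C6}$$
where an empty maximum is zero. This is immediate if $H$ is shorter than $2$.

Otherwise, take the leftmost dyadic subinterval of $H$ of each available length $\ell=1,2,4,\dots$. The one of length $\ell$ is either the left half of the next one or adjacent to that half. The averages of $h$ over the two therefore differ by at most three times the maximum in Eq. (C6) at $L=2\ell$.

Do the same from the right. At the largest length there are at most two dyadic subintervals, and they are adjacent, so the same bound joins the two chains. Finally, the values of $h$ at the ends of $H$ differ from the first averages by at most $(2\int_H\dot h^2dt)^{1/2}$. This proves Eq. (C6).

Square Eq. (C6), apply Cauchy–Schwarz with weights $L^{1/16}$, and sum over crossings. Crossings have disjoint interiors, and $I\subset H$ implies $B_I$. Their expected number is thus at most
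$$C\int_0^{t_*}\|\dot h\|^2dt+C\sum_LL^{1/16}\sum_{I\in\mathcal I_L,\ I\subset[0,t_*]}\mathbb E[V_I1_{B_I}].$$
By Eq. (10), $\sum_{I\in\mathcal I_L}e_I\le C$ for each $L$. Use $\mathbb EV_I\le CLe_I$ for $L<L_0$, and Lemma 4 for $L\ge L_0$. The total is at most $CL_0^{17/16}\le C(\log M)^6$. ∎

## Appendix D: Overlap at high load

Here $s>1$ is fixed, $\epsilon=s/\sqrt\alpha\to0$, and constants depend only on $s$. For $\alpha\ge1$ we have $\|\mathcal J-s\|\le3\epsilon$. Grönwall's inequality then proves Eq. (11) on bounded time intervals.

Write $o(1)$ for quantities that vanish, uniformly in $t\ge t_1$, when $\alpha\to\infty$ and then $t_1\to\infty$. The function $W(x)=\Psi(x)-sx^2/2$ is minimal only at $\pm\rho_*$, and $|E(r)-\mathbb EW(r)|\le2\epsilon$. Since $E(r(t_1))=\min W+o(1)$, the decrease of the energy gives
$$e:=\int_{t_1}^\infty\|\dot r\|^2dt=o(1),\qquad\big\|\,|r(t)|-\rho_*\big\|=o(1). \tag{D1}$$
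It remains to show that few units change sign.

Let $t_*>t_1$ be any time up to which $\langle r_0,r(t)\rangle\ge\rho_*/2$. Then $4r_0/\rho_*$ is an anchor for $[0,t_*]$. By Eq. (9), on that interval,
$$h=sr+\eta+O(\epsilon)\quad\text{pointwise},\qquad\eta=(gUU^*+\epsilon U)r .$$
The process $\eta$ is Gaussian, and $\|\dot\eta\|\le2\epsilon\|\dot r\|$.

Fix $0<\beta<s\rho_*$ with $s\operatorname{sech}^2\beta>1$, so that $\Gamma=s\tanh\beta-\beta>0$. Call a crossing in $[t_1,t_*]$ *cheap* if $\int(\dot h^2+\dot r^2)dt\le\zeta^2$ over it, where $\zeta\le\beta$ is a small constant. The expected number of the other crossings is at most $Ce$.

A cheap crossing lasts at least $4$. Within unit time of each of its ends, there is an instant at which $|\dot r|\le\zeta$ and $h$ is within $\zeta$ of $\pm\beta$. At those instants
$$h-sr=h-s\tanh h+s\dot r=\mp\Gamma+O(\zeta).$$
For small $\zeta$ and $\epsilon$, it follows that $\int|\dot\eta|dt\ge\Gamma$ over the crossing.

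For $L=1,2,4,\dots$ and $j\ge0$, at most one cheap crossing starts in $[jL,(j+1)L)$ and has duration in $[2L,4L)$. We bound the probability of such a crossing in two ways.

- It covers $[(j+1)L,(j+2)L]$. By Eq. (B3), its probability is at most $C\epsilon^{-1}e^{-\nu_0L/3}$.
- It lies in $I=[jL,(j+5)L]\cap[t_1,t_*]$. By Markov's inequality for the fourth moment of $\int_I|\dot\eta|dt$, its probability is at most $C\epsilon^4L^2e_I^2$.

The geometric mean of these bounds is at most $CLe^{-\nu_0L/6}e_I$. Summing over $j$ and $L$ bounds the expected number of cheap crossings by $Ce$.

The probability of any crossing in $[t_1,t_*]$ is therefore $o(1)$, uniformly in $t_*$. We also have $\|h-sr\|\le3\epsilon$ and $\|r(t_1)-\rho_*r_0\|=o(1)$. Together with Eq. (D1), this gives $\|r(t)-\rho_*r_0\|=o(1)$ on $[t_1,t_*]$. Hence $\langle r_0,r(t)\rangle$ never falls to $\rho_*/2$, so $t_*$ is arbitrary and Eq. (11) follows. ∎
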